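\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=16cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathbb B}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\KK}{\mathcal K}
\newcommand{\UU}{\mathcal U}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Var}{Var}

\title[Energy growth in the cosmological $N$-body problem]{The self-similar lower bound for energy growth in the cosmological $N$-body problem}
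\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider point masses moving under unsoftened Newtonian gravity in a large periodic box, in a static or expanding universe. For initial fluctuations of spectral index $-1<n<1$, the similarity theory of hierarchical clustering predicts that the mean square peculiar velocity in an Einstein--de Sitter universe grows like $a^{(1-n)/(3+n)}$, where $a$ is the scale factor.

We prove the lower bound in this law, in time-integrated form, with constants independent of the size of the box. It holds with high probability for Poisson and Zel'dovich initial conditions, until the nonlinear scale reaches a fixed fraction of the box. A local version shows that the growth takes place in most regions of space.

The same bound holds for the Vlasov--Poisson system. There we construct solutions that attain it up to a factor $(\log a)^2$, so the self-similar exponent is the least one compatible with the size of the initial fluctuations. The matching upper bound for random data remains open.
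\end{abstract}

\maketitle

\noindent\textbf{Keywords}: gravitational $N$-body problem; hierarchical clustering; Jeans instability; Vlasov--Poisson system.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Our purpose is to derive a rate of energy growth for gravitational clustering directly from Newton's equations. We look for estimates that are uniform in the number of particles and that remain valid long after the motion has become nonlinear.

Let $\T=(\R/L\Z)^3$, where $L\ge100$ is an integer, and let $N=L^3$. The periodic Newtonian potential $G$ is defined by
\[
-\Delta G=\delta_0-L^{-3},\qquad \int_\T G\,dx=0 .
\]
In comoving coordinates, $N$ equal point masses obey
\begin{equation}\label{eq:N}
\ddot x_i+\gamma\dot x_i=\kappa\sum_{j\ne i}\nabla G(x_i-x_j),\qquad \gamma\ge0,\quad \kappa=1+\gamma .
\end{equation}
We refer to \eqref{eq:N} as the \textbf{cosmological $N$-body problem}. Time is normalized so that small density fluctuations grow like $e^t$. The value $\gamma=0$ describes a static universe. The value $\gamma=1/2$ describes the Einstein--de Sitter universe with scale factor $a=e^t$; see Subsection \ref{ss:EdS}. Other values were studied in \cite{BJM}.

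The kinetic energy and the binding energy per particle are
\[
K(t)=\frac1{2N}\sum_i|\dot x_i|^2,\qquad U(t)=\frac1{2N}\sum_{i\ne j}G(x_i-x_j).
\]
Suppose that the initial density fluctuations have power spectrum $|k|^n$. At length $R$ they are then of size $R^{-\alpha}$, and linear theory makes them of order one at the length $\ell(t)$, where
\begin{equation}\label{eq:ell}
\alpha=\frac{n+3}2,\qquad \ell(t)=e^{t/\alpha}.
\end{equation}
The similarity hypothesis of Press--Schechter and Davis--Peebles \cite{PS,DP,Pbook} says that $\ell(t)$ is the only relevant length. For $-1<n<1$ it predicts $K(t)\asymp\ell(t)^2$. When $\gamma=1/2$, this is the law
\begin{equation}\label{eq:law}
\overline{v^2}(a)\asymp a^{(1-n)/(3+n)}
\end{equation}
for the mean square peculiar velocity $\overline{v^2}=2e^{-t}K$. Independent uniform positions have $n=0$, and the exponent is then $1/3$.

Self-similarity is well supported by simulations \cite{EFWD,BJGS}. To our knowledge, however, neither inequality in \eqref{eq:law} has been derived from \eqref{eq:N}. Close encounters occur from the start, perturbation theory fails after a time of order one, and the potential energy has no lower bound.

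We prove the \textbf{lower bound in \eqref{eq:law}} throughout the range $-1<n<1$, in the form
\begin{equation}\label{eq:intro}
\int_1^a\overline{v^2}(b)\,\frac{db}b\ \ge\ c\,a^{(1-n)/(3+n)},
\end{equation}
with $c$ independent of $N$ (Theorems \ref{t:det} and \ref{t:ran}). A local form of the bound holds in most balls of radius $\ell(t)$ (Theorem \ref{t:loc}). For the Vlasov--Poisson system we show in addition that the \textbf{exponent is optimal} (Theorem \ref{t:vp}).

The proof rests on an estimate of the error of linear theory by the kinetic energy alone (Theorem \ref{t:lin}). Below the scale $\ell(t)$, linear theory predicts negative densities. Its error must therefore be large, and so must the energy.

We do not prove the other half of \eqref{eq:law}, which we record as follows.

\smallskip\noindent\textbf{Conjecture.}
Let $\gamma=1/2$. For the random initial data of Section \ref{s:ex}, the left side of \eqref{eq:intro} divided by $a^{(1-n)/(3+n)}$ is tight, uniformly in $L$ and in $1\le a\le L^{\alpha}$.

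\medskip\noindent\textbf{Organization of the paper.}
Section \ref{s:main} contains the theorems and a discussion of earlier work. Section \ref{s:ex} describes the initial data. In Section \ref{s:force} we estimate the Newtonian force, and in Section \ref{s:low} we deduce the deterministic results. Random data are treated in Section \ref{s:ran} and the Vlasov--Poisson system in Section \ref{s:vp}. Standard facts are recalled in Section \ref{s:app}.

\section{Setup and main theorems}\label{s:main}

The letters $c$ and $C$ denote positive constants that may change from line to line. They never depend on $L$, $R$ or $t$.

\subsection{Setup and density fluctuations}
We write $\B(y,r)$ for the closed ball in $\T$, $r_{ij}$ for the distance between $x_i$ and $x_j$, and $v_i=\dot x_i$. Norms on $\T$ are normalized:
\[
\|g\|_p^p=L^{-3}\int_\T|g|^p\,dx .
\]
A solution of \eqref{eq:N} starts from distinct positions and is defined on a maximal interval $[0,\zeta)$.

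We fix smooth radial probability densities $\psi$ and $\eta$ on $\R^3$, supported in the balls of radius $1$ and $1/2$ respectively. Let $\psi_R=R^{-3}\psi(\cdot/R)$, where always $1\le R\le L/100$. Compactly supported functions are regarded as functions on $\T$ by periodization.

\begin{definition}
The \emph{density contrast} at scale $R$ is
\[
D_R(t,y)=\sum_i\psi_R(x_i(t)-y)-1 .
\]
The amplitudes of its \emph{growing} and \emph{decaying modes} are
\[
A_R^+=\frac{\kappa D_R(0)+\dot D_R(0)}{1+\kappa},\qquad A_R^-=\frac{D_R(0)-\dot D_R(0)}{1+\kappa}.
\]
The prediction of linear theory is $D_R^{\rm lin}(t)=e^tA_R^++e^{-\kappa t}A_R^-$.
\end{definition}

Let $\rho_\eta=\sum_i\eta(\cdot-x_i)$ and $E=\nabla G*\rho_\eta$. The distributions of mass, binding energy and total energy are described by the positive measures
\begin{equation}\label{eq:meas}
\mathsf x=\sum_i\delta_{x_i},\qquad
\mathsf u=\sum_{i\ne j}\frac{1_{\{r_{ij}\le1\}}}{r_{ij}}\,\delta_{x_i}+|E|^2dx,\qquad
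\mathsf e=\sum_i|v_i|^2\delta_{x_i}+\mathsf u .
\end{equation}
Lemma \ref{l:mass} compares $\mathsf u(\T)/N$ with $U$. Finally, we set
\[
\KK(t)=\int_0^te^{t-s}K(s)\,ds,\qquad \UU(t)=\int_0^te^{t-s}U(s)\,ds .
\]
When $\gamma=1/2$, the left side of \eqref{eq:intro} equals $2e^{-t}\KK(t)$.

\subsection{Assumptions}
Fix $-1<n<1$, and define $\alpha\in(1,2)$ and $\ell(t)$ by \eqref{eq:ell}. A number is called \emph{dyadic} if it is a nonnegative integer power of $2$. Both assumptions below concern the initial state only.

\smallskip\noindent(\textbf{A1}) $K(0)+|U(0)|\le\Lambda$.

\smallskip\noindent(\textbf{A2}) $\|A_R^+\|_1\ge\sigma R^{-\alpha}$ for every dyadic $R\in[R_*,R^*]$.

\smallskip\noindent
Here $\Lambda,\sigma>0$ and $1\le R_*\le R^*\le L/100$.

\subsection{The error of linear theory: Theorem \ref{t:lin}}
Our first result needs no assumption on the initial state.

\begin{theorem}[Error of linear theory]\label{t:lin}
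There is $C=C(\gamma)$ such that every solution of \eqref{eq:N} satisfies the following for $0\le t<\zeta$.

\noindent{\rm(i)} For every $y\in\T$,
\[
|D_R(t,y)-D_R^{\rm lin}(t,y)|\le CR^{-5}\int_0^te^{t-s}\,(\mathsf e_s+\mathsf x_s)(\B(y,2R))\,ds .
\]
{\rm(ii)} We have
\[
\|D_R(t)-D_R^{\rm lin}(t)\|_1\le CR^{-2}\big\{\KK(t)+e^t(1+|U(0)|)\big\}.
\]
\end{theorem}

\subsection{The self-similar lower bound: Theorems \ref{t:det} and \ref{t:ran}}

\begin{theorem}[Deterministic lower bound]\label{t:det}
Assume {\rm(\textbf{A1})} and {\rm(\textbf{A2})}. There are $c=c(\gamma,n,\sigma)>0$ and $t_0=t_0(\gamma,n,\sigma,\Lambda,R_*)\ge1$ such that
\begin{equation}\label{eq:main}
\KK(t)\ge c\,\ell(t)^2,\qquad \UU(t)\ge c\,\ell(t)^2
\end{equation}
whenever $t_0\le t<\zeta$ and $\ell(t)\le R^*$.
\end{theorem}

We apply this to the standard random initial conditions, which are defined in Examples \ref{e:P} and \ref{e:Z}.

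\begin{theorem}[Random initial data]\label{t:ran}
Take Poisson initial data, with $n=0$, or Zel'dovich initial data of index $n\in(-1,1)$. There is $c>0$ with the following property. For each $\varepsilon>0$ there are $t_0\ge1$ and $\theta>0$, independent of $L$, such that with probability at least $1-\varepsilon$ the bounds \eqref{eq:main} hold simultaneously for all $t\in[t_0,\zeta)$ with $\ell(t)\le\theta L$.
\end{theorem}

It is not known whether $\zeta=\infty$ almost surely. The next statement does not depend on the answer.

\begin{corollary}\label{c:sup}
On the event in Theorem \ref{t:ran}, for all $t\ge t_0$ with $\ell(t)\le\theta L$,
\[
\sup_{0\le s<t\wedge\zeta}e^{-s}K(s)\ \ge\ \frac ct\exp\Big(\frac{1-n}{3+n}\,t\Big).
\]
\end{corollary}

\subsection{Growth in most regions of space: Theorem \ref{t:loc}}
A spatial average could be dominated by a few exceptional regions. The following theorem shows that the lower bound does not rely on such regions.

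\begin{theorem}[Local lower bound]\label{t:loc}
Take initial data as in Theorem \ref{t:ran}. For each $\varepsilon>0$ there are $c>0$ and $t_0$, independent of $L$, with the following property. Let $t\ge t_0$ and $\ell=\ell(t)\le L/100$, and let $y$ be uniform on $\T$ and independent of the data. Then
\[
\PP\Big(t<\zeta,\ \ \int_0^te^{t-s}\,\frac{\mathsf e_s(\B(y,\ell))}{\ell^3}\,ds<c\,\ell^2\Big)\le\varepsilon .
\]
\end{theorem}

\subsection{Optimality of the exponent: Theorem \ref{t:vp}}
We use the Lagrangian form of the continuum version of \eqref{eq:N}.

\begin{definition}\label{d:vp}
A \emph{solution of the Vlasov--Poisson system} on $[0,\zeta)$ is a measurable family of $C^2$ curves $X(t,\omega)$ in $\T$, indexed by a measure space $(\mathcal P,m)$ of total mass $L^3$, with two properties.

\noindent(i) The image of $m$ under $X(t,\cdot)$ has a density $\rho_t$. Both $\rho$ and $\dot X$ are bounded on compact time intervals.

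\noindent(ii) $\ddot X+\gamma\dot X=\kappa E_t(X)$, where $E_t=\nabla G*\rho_t$.

For such a solution we put
\[
K=\frac1{2L^3}\int|\dot X|^2dm,\qquad U=\frac12\|E_t\|_2^2,\qquad D_R=\psi_R*\rho_t-1 .
\]
\end{definition}

This class contains the classical solutions with compact velocity support.

\begin{theorem}[Optimal exponent]\label{t:vp}
{\rm(i)} Theorem \ref{t:lin}\,{\rm(ii)} and Theorem \ref{t:det} hold for solutions of the Vlasov--Poisson system.

\noindent{\rm(ii)} Let $\gamma=1/2$ and $-1<n<1$. There are $\Lambda,\sigma,C>0$, depending only on $n$, with the following property. For every $R^*\ge1$ and all large $L$, there is a global solution satisfying {\rm(\textbf{A1})} and
\begin{gather}
\sigma R^{-\alpha}\le\|A_R^+\|_1\le CR^{-\alpha}\quad\text{for dyadic }R\le R^*,\label{eq:two}\\
\KK(t)\le C(1+t)^2\,\ell(t)^2\quad\text{for all }t\ge0.\label{eq:up}
\end{gather}
\end{theorem}

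\begin{remark}
(i) The solutions in Theorem \ref{t:vp}\,(ii) are deterministic and their velocity distribution is singular. They give no upper bound for random data.

\noindent(ii) Our lower bounds concern energy. They do not decide whether it is stored in halos of mass $\ell(t)^3$, as the similarity theory predicts, or in smaller and tighter groups.

\noindent(iii) Assume (\textbf{A1}), (\textbf{A2}), and an upper bound $\KK(t)\le M\ell(t)^2$ as in the Conjecture. Since $e^t=\ell(t)^\alpha\le\ell(t)^2$, Theorem \ref{t:lin}\,(ii) gives, for dyadic $R\in[R_*,R^*]$,
\[
\frac{\|D_R(t)-D_R^{\rm lin}(t)\|_1}{e^t\|A_R^+\|_1}\le\frac{C(M+1+\Lambda)}{\sigma}\Big(\frac{\ell(t)}R\Big)^{2-\alpha}.
\]
The upper bound would therefore justify linear theory down to a multiple of $\ell(t)$.
\end{remark}

\subsection{Related works and positioning}
\leavevmode

\smallskip\noindent\textbf{Similarity theory.}
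The scaling \eqref{eq:ell} and its consequences go back to \cite{PS,DP}; see \cite[\S73]{Pbook}. It has been tested numerically in expanding \cite{EFWD,BJM} and static \cite{BJGS} universes. The infinite self-gravitating system is discussed as an open problem of nonequilibrium statistical mechanics in \cite{J,GJMS}.

\smallskip\noindent\textbf{Influence of small scales on large scales.}
Zel'dovich \cite{Z65} and Peebles \cite{P74}, \cite[\S28]{Pbook} observed that conservation of mass and momentum puts two spatial derivatives on the nonlinear terms in the equation for the density. The effective fluid theory of \cite{BNSZ} develops this through a coarse-grained stress tensor. Theorem \ref{t:lin} is a rigorous form of their observation for point masses. Those works estimate the stress on physical grounds in order to justify linear theory. We use the unavoidable failure of linear theory to bound the stress from below.

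\smallskip\noindent\textbf{Rigorous results on the dynamics.}
Kiessling \cite{Ki} justified the subtraction of the mean density in the Poisson equation. Rein and Rendall \cite{RR} proved global existence for the periodic cosmological Vlasov--Poisson system. He and Lin \cite{HL} recently derived the Vlasov--Poisson system in $\R^3$ from unsoftened point masses, on a short time interval. The times considered here are of order $\log N$ in units of the dynamical time, and the interparticle scale is nonlinear during almost all of them.

\smallskip\noindent\textbf{Techniques taken from earlier work.}
A one-sided, time-averaged bound with the self-similar exponent is in the spirit of the coarsening estimates of Kohn and Otto \cite{KO}, whose proof uses a gradient flow structure. The smearing of point sources is due to Onsager \cite{O}. Its combination with the stress tensor in Section \ref{s:force} is an elementary local variant of the commutator estimates for Coulomb systems; see \cite{Se}. Identity \eqref{eq:LI} is the cosmic energy equation \cite{La}. The solutions of Section \ref{s:vp} place pulsating uniform balls, of the kind found by Kurth \cite{Ku}, inside Einstein--Straus vacuoles \cite{ES}.

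\smallskip\noindent\textbf{Sketch of the proof strategy.}
Since the Newtonian kernel is harmonic away from the origin, the force splits exactly into a pair force of finite range and a smooth field. Tested against $\nabla\psi_R$, the force equals $D_R$ up to an error bounded by $R^{-2}$ times the local energy density. We average this error in $L^1$, the norm controlled by the total energy. Mass conservation gives $\|D_R\|_1\le2$ at all times, whereas $\|D_R^{\rm lin}\|_1$ is large when $R$ is a small multiple of $\ell(t)$. Comparing the two gives \eqref{eq:main}.

\section{Concrete examples}\label{s:ex}

In the first two examples, constants may depend on the velocity law, or on $p$ and $n$.

\begin{example}[Poisson initial data]\label{e:P}
The positions are independent and uniform on $\T$. The velocities are i.i.d.\ and independent of the positions. Their law is centered, has a finite third moment, and does not depend on $L$. Particles at rest are allowed. Here $n=0$.
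\end{example}

\begin{example}[Zel'dovich initial data \cite{Z70,EFWD}]\label{e:Z}
Let $L$ be odd, $p>0$ and $-1<n<1$. Put $Q=(\Z/L\Z)^3$ and $Q^*=\frac{2\pi}L\Z^3\cap(-\pi,\pi)^3$. Let $g_k$, $k\in Q^*\setminus\{0\}$, be standard complex Gaussian variables, independent except that $g_{-k}=\overline{g_k}$. Define the real field
\[
\Psi(q)=\sqrt{p/N}\sum_{k\in Q^*\setminus\{0\}}ik\,|k|^{n/2-2}g_k\,e^{ik\cdot q},\qquad q\in Q .
\]
The particles are labeled by $Q$, with $x_q(0)=q+\Psi(q)$ and $v_q(0)=\Psi(q)$. To first order in $\Psi$, the density has power spectrum $p|k|^n$.
\end{example}

Section \ref{s:ran} shows that both examples satisfy (\textbf{A1}) and (\textbf{A2}) with high probability.

\begin{example}[The lattice]
If the particles rest at the points of $Q$, all forces vanish by symmetry and $K\equiv0$. Some lower bound on the initial fluctuations, such as (\textbf{A2}), is therefore needed.
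\end{example}

\section{Decomposition of the Newtonian force}\label{s:force}

In this section $x_1,\dots,x_N$ are arbitrary distinct points, and $F_i=\sum_{j\ne i}\nabla G(x_i-x_j)$.

\subsection{The short-range part and the binding energy}
Let $\Gamma(x)=1/(4\pi|x|)$, $\chi=\eta*\eta$ and $S=\Gamma-\Gamma*\chi$. By Newton's theorem, $S$ is even, vanishes for $|x|\ge1$, and satisfies
\begin{equation}\label{eq:S}
0\le S\le\Gamma,\qquad |\nabla S|\le|\nabla\Gamma| .
\end{equation}
Since $\Gamma*\chi$ is bounded, there is $r_0\in(0,1]$ such that $S\ge\Gamma/2$ for $|x|\le r_0$.

The functions $G-G*\chi$ and $S$ have the same Laplacian on $\T$, and the first has mean zero. Hence
\begin{equation}\label{eq:split}
G=S+G*\chi-s_0/N,\qquad s_0=\int S\,dx .
\end{equation}
The function $G*\chi$ is smooth and even, so its gradient vanishes at the origin. It follows that
\begin{equation}\label{eq:F}
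F_i=\sum_{j\ne i}\nabla S(x_i-x_j)+(\eta*E)(x_i),\qquad \dv E=1-\rho_\eta .
\end{equation}

\begin{lemma}\label{l:mass}
We have $2NU\le\mathsf u(\T)\le CN(U+C)$. In particular, $U\ge-C$.
\end{lemma}

\begin{proof}
Summing $G*\chi(x_i-x_j)$ over all $i,j$ gives $\int|E|^2dx$. By \eqref{eq:split},
\begin{equation}\label{eq:U}
2NU=\sum_{i\ne j}S(x_i-x_j)+\int_\T|E|^2dx-(N-1)s_0-N\,G*\chi(0).
\end{equation}
Moreover,
\[
0\le G*\chi(0)=L^{-3}\sum_{k\in\frac{2\pi}L\Z^3\setminus\{0\}}|k|^{-2}|\hat\eta(k)|^2\le C .
\]
The first inequality of the lemma follows from \eqref{eq:S} and \eqref{eq:U}.

For the second, divide $\T$ into equal cubes of diameter at most $r_0$ and side at least $r_0/4$. Let $m_b$ be the number of particles in the cube $b$. Each cube is within distance $1$ of a bounded number of cubes. Using $2m_bm_{b'}\le m_b^2+m_{b'}^2$, we obtain
\[
\#\{(i,j):r_{ij}\le1\}\le C\sum_bm_b^2\le C\Big(N+\sum_{i\ne j}S(x_i-x_j)\Big).
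\]
We also have $1/r_{ij}\le8\pi S(x_i-x_j)+1/r_0$. Therefore
\[
\mathsf u(\T)\le C\Big(N+\sum_{i\ne j}S(x_i-x_j)+\int_\T|E|^2dx\Big),
\]
and \eqref{eq:U} completes the proof.
\end{proof}

\subsection{The force tested against a gradient}

\begin{proposition}\label{p:force}
For every $y\in\T$,
\[
\Big|\sum_iF_i\cdot\nabla\psi_R(x_i-y)-D_R(y)\Big|\le CR^{-5}(\mathsf u+\mathsf x)(\B(y,2R)).
\]
\end{proposition}

\begin{proof}
Put $w=\nabla\psi_R(\cdot-y)$ and $M=(\mathsf u+\mathsf x)(\B(y,2R))$. The field $w$ is supported in $\B(y,R)$, and $|\nabla w|\le CR^{-5}$. We treat the two parts of \eqref{eq:F} separately.

Since $\nabla S$ is odd, the first part contributes
\[
\frac12\sum_{i\ne j}\nabla S(x_i-x_j)\cdot\big(w(x_i)-w(x_j)\big).
\]
A term vanishes unless $r_{ij}\le1$ and $x_i\in\B(y,R+1)$. By \eqref{eq:S}, each term is at most $CR^{-5}/r_{ij}$ in absolute value. The sum is therefore $O(R^{-5}M)$.

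For the second part, we have
\[
\Big|\sum_iw(x_i)\cdot(\eta*E)(x_i)-\int\rho_\eta E\cdot w\,dx\Big|\le CR^{-5}\int_{\B(y,R+1/2)}\rho_\eta|E|\,dx .
\]
The right side is $O(R^{-5}M)$, because $2\rho_\eta|E|\le\rho_\eta^2+|E|^2$ and
\[
\int_{\B(y,R+1/2)}\rho_\eta^2\,dx\le C\,\#\{(i,j):x_i\in\B(y,R+1),\ r_{ij}\le1\}\le CM .
\]

As $E$ is a gradient, $(\dv E)E$ is the divergence of $E\otimes E-\frac12|E|^2I$. Using $\rho_\eta=1-\dv E$ and integrating by parts, we find
\begin{equation}\label{eq:stress}
\int\rho_\eta E\cdot w\,dx=\int(\rho_\eta-1)\psi_R(\cdot-y)\,dx+\int\Big(E\otimes E-\frac12|E|^2I\Big):\nabla w\,dx .
\end{equation}
The last integral is $O(R^{-5}M)$. The first integral on the right equals
\[
D_R(y)+\sum_i(\eta*\psi_R-\psi_R)(x_i-y).
\]
Since $\eta$ is centered, Taylor's formula gives $|\eta*\psi_R-\psi_R|\le CR^{-5}$. This function is supported in the ball of radius $R+1/2$, so the sum is $O(R^{-5}M)$ as well.
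\end{proof}

\section{The deterministic estimates: Proof of Theorems \ref{t:lin} and \ref{t:det}}\label{s:low}

\subsection{The energy equation}
We have $\dot U=N^{-1}\sum_iv_i\cdot F_i$, so \eqref{eq:N} gives $\dot K=-2\gamma K+\kappa\dot U$. Thus
\begin{equation}\label{eq:LI}
\kappa U(t)=K(t)+2\gamma\int_0^tK(s)\,ds+\kappa U(0)-K(0).
\end{equation}

\begin{lemma}\label{l:en}
{\rm(i)} For $t<\zeta$,
\[
\KK(t)-e^t\big(K(0)+\kappa|U(0)|\big)\le\kappa\,\UU(t)\le(1+2\gamma)\KK(t)+\kappa e^t|U(0)| .
\]
{\rm(ii)} If $\zeta<\infty$, then $K$ is unbounded on $[0,\zeta)$.
\end{lemma}

\begin{proof}
By Fubini's theorem, $0\le\int_0^te^{t-s}\int_0^sK(s')\,ds'\,ds\le\KK(t)$. Hence (i) follows from \eqref{eq:LI}.

Suppose that $\zeta<\infty$ and that $K$ is bounded. By \eqref{eq:LI}, $U$ is bounded. By Lemma \ref{l:mass}, the distances $r_{ij}$ are bounded away from zero. The solution then stays in a compact set on which the vector field is smooth, and it extends beyond $\zeta$. This contradiction proves (ii).
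\end{proof}

\subsection{Proof of the theorems}

\begin{proof}[Proof of Theorem \ref{t:lin}]
Differentiating $D_R$ twice and using \eqref{eq:N}, we get
\[
\ddot D_R+\gamma\dot D_R=\sum_iv_i\cdot\nabla^2\psi_R(x_i-y)v_i+\kappa\sum_iF_i\cdot\nabla\psi_R(x_i-y).
\]
By Proposition \ref{p:force}, the function $f=\ddot D_R+\gamma\dot D_R-\kappa D_R$ satisfies
\[
|f(s,y)|\le CR^{-5}(\mathsf e_s+\mathsf x_s)(\B(y,2R)).
\]
The roots of $\lambda^2+\gamma\lambda-\kappa$ are $1$ and $-\kappa$. The function $D_R^{\rm lin}$ solves the homogeneous equation and has the same initial data as $D_R$. Therefore
\begin{equation}\label{eq:duh}
D_R(t,y)-D_R^{\rm lin}(t,y)=\int_0^t\frac{e^{t-s}-e^{-\kappa(t-s)}}{1+\kappa}\,f(s,y)\,ds ,
\end{equation}
which proves (i).

For any measure $\mathsf m$ on $\T$, the average of $\mathsf m(\B(y,2R))$ over $y$ equals $\frac{32\pi}3R^3\mathsf m(\T)/N$. By Lemma \ref{l:mass},
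\[
(\mathsf e_s+\mathsf x_s)(\T)/N\le2K(s)+C(U(s)+C)+1 .
\]
Averaging (i) over $y$ and applying Lemma \ref{l:en}\,(i) gives (ii).
\end{proof}

Since $D_R+1$ is nonnegative with mean one, and $\|\dot D_R(0)\|_1\le CN^{-1}\sum_i|v_i(0)|$, we have
\begin{equation}\label{eq:triv}
\|D_R(t)\|_1\le2,\qquad \|A_R^-\|_1\le2+C\sqrt{K(0)} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:det}]
Theorem \ref{t:lin}\,(ii), \eqref{eq:triv} and (\textbf{A1}) give
\begin{equation}\label{eq:key}
e^t\|A_R^+\|_1\le2+e^{-t}\big(2+C\sqrt\Lambda\big)+C(1+\Lambda)R^{-2}e^t+CR^{-2}\KK(t).
\end{equation}
Fix $\lambda\in(0,1]$ with $\sigma\lambda^{-\alpha}\ge5$. For large $t$, let $R$ be the dyadic number with $\lambda\ell(t)/2<R\le\lambda\ell(t)$. Then $R\le R^*$. Since $\alpha<2$, we have $R^{-2}e^t\to0$ as $t\to\infty$.

Choose $t_0$ so large that, for $t\ge t_0$, we have $R\ge R_*$ and the second and third terms on the right of \eqref{eq:key} are each at most $1$. By (\textbf{A2}), the left side is at least $\sigma(\ell(t)/R)^\alpha\ge5$. Hence
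\[
\KK(t)\ge\frac{R^2}C\ge\frac{\lambda^2}{4C}\,\ell(t)^2 .
\]
By Lemma \ref{l:en}\,(i), $\kappa\,\UU(t)\ge\KK(t)-\kappa\Lambda e^t$. As $e^t=o(\ell(t)^2)$, the bound on $\UU$ follows after increasing $t_0$ and decreasing $c$.
\end{proof}

\section{Random initial data: Proof of Theorems \ref{t:ran} and \ref{t:loc}}\label{s:ran}

In this section the initial data are those of Example \ref{e:P} or Example \ref{e:Z}.

\subsection{The initial energy}

\begin{lemma}\label{l:init}
The initial positions are almost surely distinct, and $\EE[K(0)+|U(0)|]\le C$.
\end{lemma}

\begin{proof}
Since $U\ge-C$, it suffices to bound $\EE K(0)$ and $\EE U(0)$ from above. In Example \ref{e:P} we have $\EE U(0)=0$, and the other claims are clear.

Consider Example \ref{e:Z}. Since $n>-1$,
\[
\EE|\Psi(q)|^2=\frac pN\sum_{k\in Q^*\setminus\{0\}}|k|^{n-2}\le C .
\]
This bounds $\EE K(0)$. By Lemma \ref{l:mass}, it remains to show that $\EE\,\mathsf u(\T)\le CN$.

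We begin with the pair term. Let $q\ne q'$ and $W=\Psi(q)-\Psi(q')$. For a unit vector $\nu$,
\[
\Var(\nu\cdot W)\ge\frac cN\sum_{k\in Q^*}(k\cdot\nu)^2\big(1-\cos k\cdot(q-q')\big).
\]
The last factor lies in $[0,2]$ and has average $1$ over $Q^*$. It is therefore at least $1/2$ for at least one third of the $k$. Some coordinate of $\nu$ has modulus at least $3^{-1/2}$, so the proportion of $k$ with $|k\cdot\nu|\le1/4$ is at most $\sqrt3/(4\pi)+1/L<1/6$.

The covariance of $W$ thus lies between $cI$ and $CI$, and $W$ has a density bounded by $Ce^{-c|x|^2}$. In particular, $x_q\ne x_{q'}$ almost surely, and
\[
\sum_{q'\ne q}\EE\,\frac{1_{\{r_{qq'}\le1\}}}{r_{qq'}}\le C\sum_{m\in\Z^3}e^{-c|m|^2}\le C .
\]

We turn to the field term. Being a gradient, $E$ has the least $L^2$ norm among vector fields with divergence $1-\rho_\eta$. One such field is
\[
J(x)=\nabla G*\sum_q\eta(\cdot-q)(x)+\sum_q\Psi(q)\int_0^1\eta\big(x-q-s\Psi(q)\big)\,ds .
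\]
The first term is a bounded $\Z^3$-periodic field that does not depend on $L$. The $q$-th term of the last sum is at most $C|\Psi(q)|$, and it vanishes unless $|\Psi(q)|\ge\operatorname{dist}(x,q)-1/2$. Minkowski's inequality and the Gaussian tails of $\Psi(q)$ give $\EE|J(x)|^2\le C$. Hence $\EE\int|E|^2dx\le CN$.
\end{proof}

\subsection{The growing mode}
We define the main part $Y_R$ of $A_R^+$ as follows. In Example \ref{e:P}, let $Y_R=A_R^+$. In Example \ref{e:Z}, let
\[
Y_R(y)=\sum_q\Psi(q)\cdot\nabla\psi_R(q-y).
\]

\begin{lemma}\label{l:Y}
There is $R_0$ such that the following hold for $R_0\le R\le L/100$.

\noindent{\rm(i)} $\|A_R^+-Y_R\|_1\le C(1+K(0))R^{-2}$.

\noindent{\rm(ii)} $\PP(|Y_R(y)|\le bR^{-\alpha})\le C(b+R^{-3/2})$ for all $y\in\T$ and $b>0$.

\noindent{\rm(iii)} $\Var\|Y_R\|_1\le CR^{-2\alpha}(R/L)^{1+n}$.
\end{lemma}

\begin{proof}
First consider Example \ref{e:P}, where $\alpha=3/2$ and (i) is trivial. The variable $(1+\kappa)Y_R(y)$ is the sum of the i.i.d.\ centered variables
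\[
\xi_i=\kappa\big(\psi_R(x_i-y)-N^{-1}\big)+v_i\cdot\nabla\psi_R(x_i-y).
\]
The two terms are uncorrelated, and $\int\psi_R^2\ge3/(4\pi R^3)$. Hence
\[
N\Var\xi_1\ge\kappa^2\Big(\int\psi_R^2\,dx-N^{-1}\Big)\ge cR^{-3},\qquad N\,\EE|\xi_1|^3\le CR^{-6}.
\]
The Berry--Esseen theorem gives (ii). Replacing $(x_i,v_i)$ by $(x_i',v_i')$ changes $\|Y_R\|_1$ by at most $C(1+|v_i|+|v_i'|)/N$. The Efron--Stein inequality gives $\Var\|Y_R\|_1\le C/N$, which implies (iii).

Now consider Example \ref{e:Z}. Poisson summation gives $\sum_q\psi_R(q-y)=1+O(R^{-2})$. Since $\int|\nabla^2\psi_R|\,dx\le CR^{-2}$, Taylor's formula yields
\[
\|D_R(0)-Y_R\|_1+\|\dot D_R(0)-Y_R\|_1\le CR^{-2}\Big(1+\frac1N\sum_q|\Psi(q)|^2\Big).
\]
This proves (i).

Let $\hat\psi(k)=\int\psi(x)e^{-ik\cdot x}dx$. Poisson summation also gives
\begin{equation}\label{eq:Y}
Y_R(y)=\sqrt{p/N}\sum_{k\in Q^*\setminus\{0\}}|k|^{n/2-2}g_k\sum_{m\in2\pi\Z^3}k\cdot(k+m)\,\hat\psi\big(R(k+m)\big)\,e^{i(k+m)\cdot y}.
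\end{equation}
There are at least $c(L/R)^3$ frequencies with $1/(2R)\le|k|\le1/R$. For each of them $\hat\psi(Rk)\ge\cos1$, while the terms with $m\ne0$ add up to $O(R^{-3})$. For large $R$, the inner sum therefore has modulus at least $cR^{-2}$, and
\[
\Var Y_R(y)\ge cN^{-1}(L/R)^3R^{4-n}R^{-4}=cR^{-2\alpha}.
\]
Since $Y_R(y)$ is Gaussian, (ii) follows.

The frequencies $k+m$ in \eqref{eq:Y} are distinct. Also $|k|^{n-2}\le CL^{2-n}$ and
\[
\sum_m|k+m|^2\,|\hat\psi(R(k+m))|^2\le CR^{-2}.
\]
By Parseval's identity,
\[
\|Y_R\|_1^2\le\|Y_R\|_2^2\le CL^{-1-n}R^{-2}\sum_k|g_k|^2 .
\]
Now $Y_R$ depends linearly on a standard real Gaussian vector whose squared norm is $\sum_k|g_k|^2$. The Gaussian Poincar\'e inequality gives $\Var\|Y_R\|_1\le CL^{-1-n}R^{-2}$, which is (iii).
\end{proof}

\subsection{Proof of the theorems}

\begin{proof}[Proof of Theorem \ref{t:ran}]
Apply Lemma \ref{l:Y}\,(ii) with a small fixed $b$. After increasing $R_0$, we obtain $\sigma>0$ such that $\EE\|Y_R\|_1\ge4\sigma R^{-\alpha}$ for $R_0\le R\le L/100$. By Lemma \ref{l:Y}\,(iii) and Chebyshev's inequality,
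\[
\PP\big(\|Y_R\|_1<2\sigma R^{-\alpha}\big)\le C(R/L)^{1+n}.
\]
The sum of these bounds over dyadic $R\in[R_0,\theta L]$ is at most $C\theta^{1+n}$. Choose $\theta\le1/100$ so that this is at most $\varepsilon/2$. By Lemma \ref{l:init}, there is $\Lambda=\Lambda(\varepsilon)$ such that (\textbf{A1}) fails with probability at most $\varepsilon/2$.

Choose $R_*\ge R_0$ so that $C(1+\Lambda)R^{-2}\le\sigma R^{-\alpha}$ for $R\ge R_*$. Outside the two exceptional events, Lemma \ref{l:Y}\,(i) gives (\textbf{A2}) with $R^*=\theta L$. We may assume $\theta L\ge R_*$, since otherwise the claim is empty once $\ell(t_0)\ge R_*$. Theorem \ref{t:det} now applies. Its constant $c$ does not depend on $\varepsilon$, because $\sigma$ does not.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:sup}]
If $\zeta\le t$, the supremum is infinite by Lemma \ref{l:en}\,(ii). Otherwise it is at least $e^{-t}\KK(t)/t$. We conclude from \eqref{eq:main} and the identity $2/\alpha-1=(1-n)/(3+n)$.
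\end{proof}

\begin{proof}[Proof of Theorem \ref{t:loc}]
Probabilities now include the choice of $y$. By Lemmas \ref{l:init} and \ref{l:Y} and Markov's inequality,
\[
\PP\big(|A_R^+(y)|\le bR^{-\alpha}\big)\le C\big(b+R^{-3/2}+b^{-1}R^{\alpha-2}\big).
\]
Fix $b=b(\varepsilon)$ so that the right side is at most $\varepsilon/2$ for all large $R$.

On $\{t<\zeta\}$, Theorem \ref{t:lin}\,(i) gives
\begin{equation}\label{eq:locineq}
e^t|A_R^+(y)|\le H+CR^{-5}\int_0^te^{t-s}\mathsf e_s(\B(y,2R))\,ds,
\end{equation}
where
\[
H=|D_R(t,y)|+|A_R^-(y)|+CR^{-5}\int_0^te^{t-s}\mathsf x_s(\B(y,2R))\,ds .
\]
If $R^{-2}e^t\le1$, then \eqref{eq:triv} and Lemma \ref{l:init} give $\EE[H1_{\{t<\zeta\}}]\le C_1$. Hence $\PP(t<\zeta,\,H>2C_1/\varepsilon)\le\varepsilon/2$.

Take $R=\lambda\ell(t)$, where $\lambda\le1/2$ is fixed so that $b\lambda^{-\alpha}\ge1+2C_1/\varepsilon$. For $t\ge t_0(\varepsilon)$, the number $R$ is large and $R^{-2}e^t\le1$. On $\{t<\zeta\}$ and outside an event of probability $\varepsilon$, the last term in \eqref{eq:locineq} is then at least $1$. Since $2R\le\ell(t)$, the theorem follows with $c=\lambda^5/C$.
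\end{proof}

\section{The Vlasov--Poisson system: Proof of Theorem \ref{t:vp}}\label{s:vp}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem \ref{t:vp}\,{\rm(i)}]
The density $\rho_t$ is locally bounded and weakly continuous in $t$. Hence $E$ is jointly continuous and $E_t\in W^{1,2}(\T)$. The symmetry of $G$ gives
\begin{align*}
U(t)-U(s)&=\frac1{2L^3}\int G*(\rho_t+\rho_s)\,(\rho_t-\rho_s)\,dx\\
&=\frac1{2L^3}\int_s^t\!\int\dot X(s')\cdot(E_t+E_s)(X(s'))\,dm\,ds'.
\end{align*}
Thus $\dot U=L^{-3}\int\dot X\cdot E_t(X)\,dm$. Consequently \eqref{eq:LI} and Lemma \ref{l:en}\,(i) hold.

Identity \eqref{eq:stress} holds with $\rho_t$ in place of $\rho_\eta$. Therefore
\begin{align*}
\ddot D_R+\gamma\dot D_R-\kappa D_R={}&\int\dot X\cdot\nabla^2\psi_R(X-y)\dot X\,dm\\
&+\kappa\int\Big(E_t\otimes E_t-\frac12|E_t|^2I\Big):\nabla^2\psi_R(x-y)\,dx .
\end{align*}
The right side has norm at most $CR^{-2}(K+U)$ in $L^1$. Together with \eqref{eq:duh} and Lemma \ref{l:en}\,(i), this gives Theorem \ref{t:lin}\,(ii). The bounds \eqref{eq:triv} remain valid. These facts are all that the proof of Theorem \ref{t:det} uses.
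\end{proof}

\subsection{A single vacuole}
From now on $\gamma=1/2$ and $\kappa=3/2$. For $\beta>0$, let $z(t)\in\mathbb C$ solve
\begin{equation}\label{eq:z}
\ddot z+\tfrac12\dot z=\tfrac12\big(1-|z|^{-3}\big)z,\qquad z(0)=1,\quad\dot z(0)=(-1+i)\beta .
\end{equation}

\begin{lemma}\label{l:z}
There is $\beta_0\in(0,1/4]$ such that, for $0<\beta\le\beta_0$, the solution of \eqref{eq:z} is global, satisfies $0<|z|\le1$, and obeys
\[
\int_0^te^{-s}|\dot z(s)|^2ds\le C\beta\log(1+\beta e^t),\qquad t\ge0 .
\]
\end{lemma}

\begin{proof}
Put $Z=e^tz$ and $\tau=\frac23e^{3t/2}$, and let a prime denote $d/d\tau$. Then
\[
Z'=e^{-t/2}(z+\dot z),\qquad Z''=-\frac Z{2|Z|^3}.
\]
This is Kepler's problem with angular momentum $\beta\ne0$ and energy
\[
h=\tfrac12|Z'|^2-\tfrac12|Z|^{-1}=-\beta+\beta^2\in[-\beta,-\beta/2].
\]
The orbit is a nondegenerate ellipse, so $z$ is global and never vanishes. Since $h<0$, we have $|Z'|\le|Z|^{-1/2}$ and hence $(|Z|^{3/2})'\le3/2$. It follows that $|Z|^{3/2}\le3\tau/2$, that is, $|z|\le1$.

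We first treat the times with $\beta e^t\le\beta_0$. Let $g=|\dot z|+\frac32|z-1|$, so that $g(0)=\sqrt2\beta$. As long as $g\le3/4$, the right side of the equation in \eqref{eq:z} has modulus at most $\frac32|z-1|+C|z-1|^2$. Therefore $\dot g\le g+Cg^2$ almost everywhere. If $g(s)\le3\beta e^s$ on $[0,t]$, Gronwall's inequality gives
\[
g(t)\le\sqrt2\,\beta e^t\exp(3C\beta_0)\le2\beta e^t,
\]
provided that $\beta_0$ is small. By continuity, $|\dot z|\le2\beta e^t$ up to the time $t_1=\log(\beta_0/\beta)$. For $t\le t_1$ the integral is thus at most $4\beta^2e^t$, which proves the claim there.

For later times we use $e^{-s}|\dot z|^2\le2|Z'|^2+2e^{-s}$. The integral of the last term over $[t_1,\infty)$ is $O(\beta)$. The period $P$ of the ellipse is comparable to $\beta^{-3/2}$, and hence to $\tau_1=\tau(t_1)$. The mean of $|Z'|^2$ over a period is $2|h|\le2\beta$. Since $ds=2\,d\tau/(3\tau)$,
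\[
\int_{t_1}^t|Z'|^2ds\le\sum_{0\le k\le\tau(t)/P}\frac{2\beta P}{\tau_1+kP}\le C\beta(1+t-t_1).
\]
For $t\ge t_1$ we have $1+t-t_1\le C\log(1+\beta e^t)$. This completes the proof.
\end{proof}

\begin{lemma}\label{l:vac}
Take finitely many disjoint balls in $\T$, of radii less than $L/2$, and assign to each a number $\beta\in(0,\beta_0]$. There is a global solution of the Vlasov--Poisson system with $\rho_0=1$ and the following properties.

\noindent{\rm(i)} The matter outside the balls stays at rest.

\noindent{\rm(ii)} The matter in a ball $\B(o,r)$ has speed at most $r|\dot z(t)|$, where $z$ solves \eqref{eq:z}. Its initial mean velocity at $x$ is $-\beta(x-o)$.
\end{lemma}

\begin{proof}
Let $\xi$ be uniform in the unit ball. Given $\xi$, let $\xi^\perp$ be uniform on the circle of vectors that are orthogonal to $\xi$ and have the same length. Distribute the mass of $\B(o,r)$ according to the law of $(\xi,\xi^\perp)$, and set
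\[
X(t)=o+r\big(\operatorname{Re}z(t)\,\xi+\operatorname{Im}z(t)\,\xi^\perp\big).
\]
Then $|X-o|=r|z||\xi|$, and the law of $X-o$ is rotation invariant. So $\rho_t=|z|^{-3}$ on $\B(o,r|z|)$, and $\rho_t=0$ on the rest of $\B(o,r)$. Outside the balls we keep the matter fixed, with density $1$.

Each ball retains its mass. By Newton's theorem, $E_t=0$ outside the balls and
\[
E_t(x)=\tfrac13\big(1-|z|^{-3}\big)(x-o)\quad\text{on }\B(o,r|z|).
\]
The equation of motion in Definition \ref{d:vp} therefore follows from \eqref{eq:z}. The boundedness conditions follow from Lemma \ref{l:z}. Finally, $|\dot X|=r|\dot z||\xi|$, and $\xi^\perp$ has mean zero given $\xi$. This gives (ii).
\end{proof}

\subsection{Vacuoles at all scales}

\begin{proof}[Proof of Theorem \ref{t:vp}\,{\rm(ii)}]
Choose $j^*$ with $2^{j^*-1}\ge R^*$. Since $\sum_jj^{-2}<2$, the torus contains disjoint slabs of thickness $L/(2j^2)$, $1\le j\le j^*$. Fill the $j$-th slab with a cubic array of disjoint balls of radius $r_j=2^j$. For large $L$, these balls can be made to occupy a fraction
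\[
\vartheta_j\in\big[\tfrac18j^{-2},\tfrac12j^{-2}\big]
\]
of $\T$. Assign to them the number $\beta_j=c_0j^2r_j^{-\alpha}$, where $c_0=c_0(n)\le1$ is so small that $\beta_j\le\beta_0$ for all $j$. We take the solution given by Lemma \ref{l:vac}.

We have $U(0)=0$ and, since $\alpha>1$,
\[
K(0)\le\sum_j\vartheta_jr_j^2\beta_j^2\le\sum_jj^2r_j^{2-2\alpha}\le C .
\]
This proves (\textbf{A1}).

Next, $D_R(0)=0$, and a ball $\B(o,r_j)$ contributes
\[
I(y)=-\beta_j\int_{\B(o,r_j)}(x-o)\cdot\nabla\psi_R(x-y)\,dx
\]
to $\dot D_R(0,y)$. If $R=r_j/2$ and $y\in\B(o,r_j/2)$, then $I(y)=3\beta_j$ and no other ball contributes. Hence $\|A_R^+\|_1\ge c\vartheta_j\beta_j\ge\sigma R^{-\alpha}$.

For general $R$, integration by parts gives $\int|I|\,dy\le C\beta_jr_j^3$. We may also subtract $\nabla\psi_R(o-y)$ inside the integral, because $x-o$ has mean zero on the ball. This gives $\int|I|\,dy\le C\beta_jr_j^5R^{-2}$. Since $\alpha<2$,
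\[
\|A_R^+\|_1\le C\sum_jr_j^{-\alpha}\min\{1,r_j^2R^{-2}\}\le CR^{-\alpha}.
\]
This proves \eqref{eq:two}.

By Lemmas \ref{l:z} and \ref{l:vac},
\[
e^{-t}\KK(t)\le C\sum_j\vartheta_jr_j^2\beta_j\log(1+\beta_je^t)\le C\sum_{j\ge1}2^{(2-\alpha)j}\log\big(1+j^22^{-\alpha j}e^t\big).
\]
Let $J$ be the least integer with $2^{\alpha J}\ge M(1+t)^2e^t$, where $M$ is a large constant. Then
\[
J^2e^t\le2^{\alpha J}\le C(1+t)^2e^t .
\]
For $j<J$, the logarithm is at most $C(J-j)$. For $j\ge J$, it is at most $j^22^{-\alpha j}e^t$. As $1<\alpha<2$, each of the two ranges contributes at most $C2^{(2-\alpha)J}$. We conclude that
\[
\KK(t)\le Ce^t\big((1+t)^2e^t\big)^{2/\alpha-1}\le C(1+t)^2\ell(t)^2,
\]
which is \eqref{eq:up}.
\end{proof}

\section{Appendices}\label{s:app}

\subsection{The Einstein--de Sitter equations}\label{ss:EdS}
In cosmic time $\tau$, the scale factor is $a=(3\tau/2)^{2/3}$ and the Hubble rate is $\mathcal H=a^{-3/2}$. The comoving positions satisfy \cite{Pbook}
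\[
\frac{d^2x_i}{d\tau^2}+2\mathcal H\frac{dx_i}{d\tau}=\frac32\mathcal H^2\sum_{j\ne i}\nabla G(x_i-x_j).
\]
With $t=\log a$ we have $d/d\tau=\mathcal H\,d/dt$, and this becomes \eqref{eq:N} with $\gamma=1/2$. The peculiar velocity is $a\,dx_i/d\tau=e^{-t/2}\dot x_i$, so that $\overline{v^2}=2e^{-t}K$.

\subsection{Probabilistic inequalities}
We used three standard results; see \cite{Fe} for the first and \cite{BLM} for the others.

\smallskip\noindent\emph{Berry--Esseen theorem.} Let $\xi_1,\dots,\xi_N$ be i.i.d.\ and centered, with $V=N\Var\xi_1>0$. The distribution function of $V^{-1/2}\sum_i\xi_i$ differs from the standard normal one by at most $CNV^{-3/2}\EE|\xi_1|^3$.

\smallskip\noindent\emph{Efron--Stein inequality.} Let $F$ be a square-integrable function of independent variables, and let $F^{(i)}$ be obtained by resampling the $i$-th one. Then $\Var F\le\frac12\sum_i\EE(F-F^{(i)})^2$.

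\smallskip\noindent\emph{Gaussian Poincar\'e inequality.} An $M$-Lipschitz function of a standard Gaussian vector has variance at most $M^2$.

\subsection{Kepler orbits}
A solution of $Z''=-Z/(2|Z|^3)$ with energy $h<0$ and nonzero angular momentum is periodic, avoids the origin, and has period $\pi(2|h|)^{-3/2}$. By the virial theorem, the mean of $|Z'|^2$ over one period equals $2|h|$.

\end{document}
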